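\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oDe}{\overline{\Delta}}
\newcommand{\oGa}{\overline{\Gamma}}
\newcommand{\oTh}{\overline{\Theta}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
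\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Extending families of boundary polarized Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ascher, Bejleri, Blum, DeVleming,
Inchiostro, Liu, and Wang that the moduli stack of boundary polarized CY pairs
is S-complete, $\Theta$-reductive, and satisfies the existence part of the
valuative criterion for properness. All three properties come from one
construction, the log canonical model of a simple normal crossing pair. The
first two are special cases of a purity theorem that holds over regular bases
of any dimension and involves no group action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of varieties with infinite automorphism groups are now commonly
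built from valuative criteria. In characteristic zero, a finite type algebraic
stack with affine diagonal has a separated good moduli space exactly when it is
S-complete and $\Theta$-reductive \cite{AHLH23}. Each of these conditions asks
that equivariant families over a certain punctured surface extend over the
puncture.

In \cite{ABB23}, the criteria were verified for \emph{boundary polarized CY
pairs}. These are the projective slc pairs $(X,\Delta+D)$ with $\Delta,D\geq0$,
$K_X+\Delta+D\sim_\bQ0$, and $D$ an ample $\bQ$-Cartier $\bQ$-divisor. They lie
on the wall between K-moduli and KSBA moduli. Write $\cM$ for their moduli
stack with fixed numerical invariants (Definition \ref{d:stack}) over an
algebraically closed field $\Bbbk$ of characteristic $0$.

\begin{thm}[{\cite[Thm.~1.1]{ABB23}}]\label{t:main}
The stack $\cM$ is algebraic and locally of finite type, and its diagonal is
affine. With respect to DVRs essentially of finite type over $\Bbbk$,
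\begin{enumerate}
\item $\cM$ is S-complete,
\item $\cM$ is $\Theta$-reductive, and
\item the existence part of the valuative criterion for properness holds for
$\cM$.
\end{enumerate}
\end{thm}

This is the general theorem underlying the moduli spaces of surface pairs
constructed in \cite{ABB23,BL24}. Our purpose is to give it a simpler proof; we
do not revisit those applications. Parts (1) and (2) will follow from a
stronger statement.

\begin{thm}[Purity]\label{t:purity}
Let $S$ be a regular integral scheme essentially of finite type over $\Bbbk$
and $U\subset S$ an open set whose complement has codimension at least two. If
a family in $\cM(U)$ has the same generic fiber as some family in $\cM(S)$,
then it extends uniquely to a family in $\cM(S)$.
\end{thm}

The two families may differ along an arbitrary divisor in $U$. In (1) and (2)
the surface $S$ maps to the spectrum of the DVR, and the second family is just
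a pullback from there.

\subsection{Sketch of proof}
Suppose first that the generic fiber is normal. We take a resolution $W\to S$
of some model and write
\[
K_W+B-G\sim_\bQ0,
\]
where $B$ and $G$ are effective and $B-G$ is the crepant boundary. Let $H$ be a
general member of the polarization. The required family is the log canonical
model of $(W,B+\delta H)$ for $0<\delta\ll1$. The point is that this model
contracts $G$ (Proposition \ref{p:model}), so it is again Calabi--Yau.

In Theorem \ref{t:purity}, the second family shows that every divisor over
$S\setminus U$ has log discrepancy at least $2$, and hence lies in $G$. The log
canonical model therefore adds nothing in codimension one to the given family.
In Theorem \ref{t:main}.3, we arrange the coefficients so that $G$ contains
every vertical divisor that obstructs the ampleness of $D$. In both cases,
non-normal pairs are then handled by gluing.

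\subsection{Relation to other work}
The proof of (1) and (2) in \cite{ABB23} follows a method from K-stability
\cite{LWX21,BX19,ABHLX20}. It writes the extension as the $\Proj$ of a Rees
algebra, describes the filtration by valuations, proves finite generation on a
relative cone, and then checks the singularities. This is carried out for each
of the two surfaces. The proof of (3) there combines the extension result of
Koll\'ar and Xu \cite{KX20} with a limiting argument and abundance for
numerically trivial slc pairs. Proposition \ref{p:model} replaces all of these
steps. We use no result of \cite{ABB23} or \cite{KX20}. The general tools are
the same as theirs: the lc MMP \cite{Bir12,HX13}, gluing theory \cite{Kol13},
and the theory of families in \cite{Kol23}.

Several ideas are borrowed. The construction of the stack is the standard one,
and both it and the reduction to normal pairs follow \cite{ABB23}. So does the
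perturbation $(1-\vep)D+\vep H$ in Section \ref{s:proper}. Adding a small ample
divisor to obtain a polarized CY limit is the method of \cite{KX20}, and
selecting components of a degeneration by their discrepancies is familiar from
\cite{Fuj11,NX16}. For the MMP on families over higher dimensional bases,
compare \cite{KX20,MZ23} and \cite[Ch.~8]{Xu25}. The result closest to Theorem
\ref{t:purity} that we know is due to Blum and Liu \cite{BL26}, who use the lc
MMP to construct torus equivariant families over
$\Spec R[x_0,\dots,x_r]/(x_0\cdots x_r-\pi)$, for a DVR $R$ with uniformizer
$\pi$.

\subsection{Structure of the paper}
Section \ref{s:prelim} states the results we quote, and Section \ref{s:stack}
constructs the stack. Section \ref{s:models} contains the construction of
models and the gluing step. We apply these to purity in Section \ref{s:purity}
and to properness in Section \ref{s:proper}, and conclude in Section
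\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
A \emph{base} is a regular integral scheme $S$ essentially of finite type over
$\Bbbk$, and $\eta$ denotes its generic point. An open subset is \emph{big} if
its complement has codimension at least two. A prime divisor is
\emph{horizontal} if it dominates $S$ and \emph{vertical} otherwise. The
numbers $\vep$ and $\delta$ are rational.

We follow \cite{Kol13} for singularities of pairs and write $A_{X,\Gamma}(E)$
for the log discrepancy. For a demi-normal scheme $X$, we write $\oX$ for the
normalization, $C\subset\oX$ for the conductor, and $\tau$ for the induced
involution of the normalization $C^n$ of $C$. If $K_X+\Gamma$ is
$\bQ$-Cartier, then $\tau$ preserves $\Diff_{C^n}(\oGa)$
\cite[Prop.~5.12]{Kol13}.

\subsection{Families of pairs}
Let $f:X\to S$ be a proper surjective morphism to a base and $\Gamma$ an
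effective $\bQ$-divisor on $X$. Recall that $(X,\Gamma)\to S$ is \emph{locally
stable} if $f$ is flat, the components of $\Gamma$ are relative Mumford
divisors, $K_{X/S}+\Gamma$ is $\bQ$-Cartier, and the fibers are slc. By
\cite[Thm.~4.54 and Cor.~4.55]{Kol23}, this is equivalent to the condition
\begin{equation}\label{e:stable}
(X,\Gamma+f^*Z)\text{ is slc for every reduced snc divisor $Z$ on an open
subset of }S.
\end{equation}
In particular, the normalization $(\oX,C+\oGa)\to S$ is then locally stable as
well.

Suppose that $(X,\Gamma)\to S$ is locally stable and $X$ is normal. Let $E$ be
a divisor over $X$ and $x\in S$ the image of its generic point. Applying
\eqref{e:stable} to a regular system of parameters at $x$ gives
\begin{equation}\label{e:codim}
A_{X,\Gamma}(E)\geq\codim_S\overline{\{x\}}.
\end{equation}
Thus every lc center dominates $S$.

A \emph{family of boundary polarized CY pairs} over a base is a projective
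locally stable morphism $(X,\Delta+D)\to S$ with $K_X+\Delta+D\sim_{\bQ,S}0$
and $D$ a relatively ample $\bQ$-Cartier $\bQ$-divisor. We allow disconnected
fibers, so the normalization of such a family is another one.

\begin{lem}\label{l:hartogs}
Let $U$ be a big open subset of a base $S$. For $i=1,2$, let $f_i:X_i\to S$ be
projective with a relatively ample line bundle $L_i$. Assume that $X_i$ is
$S_2$ and $f_i^{-1}(U)$ is big in $X_i$. Then every isomorphism
$(X_1,L_1)|_U\cong(X_2,L_2)|_U$ extends uniquely over $S$. In particular,
isomorphisms between families of boundary polarized CY pairs extend uniquely
from $U$ to $S$.
\end{lem}

\begin{proof}
By the $S_2$ property, $f_{i*}L_i^m$ is the pushforward of its restriction to
$U$, and $X_i=\Proj_S\bigoplus_m f_{i*}L_i^m$. For families, take
$L_i=\cO(mD_i)$ and note that the boundaries are the closures of their
restrictions over $U$.
\end{proof}

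\subsection{Minimal models}
A minimal model is, as in \cite{HX13}, a birational contraction to a
$\bQ$-factorial pair. It preserves log pluricanonical sections. A good minimal
model contracts every divisor in the stable base locus
\cite[Lem.~2.4]{HX13}, and when the log canonical class is big it maps
birationally onto the log canonical model.

\begin{thm}\label{t:mmp}
Let $(W,B)$ be a $\bQ$-factorial dlt pair, projective over a base $S$.
\begin{enumerate}
\item \cite[Thm.~1.8]{Bir12} Let $W\to V$ be a projective birational morphism
with $V$ normal. If $K_W+B\sim_{\bQ,V}G$ with $G$ effective and exceptional
over $V$, then $(W,B)$ has a minimal model over $V$ that contracts $G$.
\item \cite[Thm.~1.1]{HX13} If $(W,B)$ has a good minimal model over a nonempty
open subset of $S$ and all strata of $\lfloor B\rfloor$ dominate $S$, then
$(W,B)$ has a good minimal model over $S$.
\end{enumerate}
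\end{thm}

The cited results are stated for complex varieties. As usual, they apply here
by the Lefschetz principle, after spreading out over a variety of which $S$ is
a localization.

\subsection{Gluing}

\begin{thm}[Koll\'ar]\label{t:gluing}
Let $(\oX,C+\oGa)$ be a possibly disconnected lc pair, projective over a base
$S$, with $C$ reduced. Let $\tau$ be a generically fixed point free involution
of $(C^n,\Diff_{C^n}(\oGa))$ over $S$. Consider the equivalence relation on
$\oX$ generated by $\tau$.
\begin{enumerate}
\item \cite[Lem.~9.55]{Kol13} If the relation is finite over an open subset of
$S$ that meets the image of every lc center, then it is finite.
\item \cite[Cor.~5.33 and Prop.~5.3]{Kol13} If the relation is finite, then
there is a unique demi-normal $X$, proper over $S$, with normalization data
$(\oX,C,\tau)$.
\item \cite[Thm.~5.38]{Kol13} Let $\Theta\geq0$ be a $\bQ$-divisor on this $X$.
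If $(\oX,C+\oTh)$ is lc and $\tau$ preserves $\Diff_{C^n}(\oTh)$, then
$K_X+\Theta$ is $\bQ$-Cartier and $(X,\Theta)$ is slc.
\end{enumerate}
\end{thm}

\section{Moduli stack}\label{s:stack}

In this section, we recall the definition of $\cM$ from \cite{ABB23}, show that
it is algebraic, and identify its objects over a base.

Fix $N\in\bZ_{>0}$, coefficients $r_1,r_2\in\frac1N\bZ_{>0}$, and a function
$\chi:\mathbb{N}\to\bZ$. Set $\Lambda:=\{(m,n)\in\bZ^2\mid mr_1\in\bZ\}$.

\begin{defn}\label{d:stack}
An object of $\cM$ over a Noetherian scheme $T$ is a flat projective morphism
$f:X\to T$ with two K-flat relative Mumford divisors $\Delta^{\rm div}$ and
$D^{\rm div}$. Writing
\[
\Delta:=r_1\Delta^{\rm div},\qquad D:=r_2D^{\rm div},\qquad
\cF_{m,n}:=\omega_{X/T}^{[m]}(m\Delta+nD^{\rm div})
\quad\text{for }(m,n)\in\Lambda,
\]
we require that
\begin{enumerate}
\item the fibers are geometrically connected boundary polarized CY pairs,
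\item every $\cF_{m,n}$ commutes with base change,
\item $\cF_{N,Nr_2}$ is the pullback of a line bundle on $T$, and
\item $\cF_{-m,0}$ has Euler characteristic $\chi(m)$ on each fiber when
$m\geq0$ and $mr_1\in\bZ$.
\end{enumerate}
An object over an arbitrary scheme is one that is locally pulled back from a
Noetherian scheme.
\end{defn}

Condition (2) is equivalent to $\cF_{m,n}$ being flat over $T$ with $S_2$
fibers. We use the following facts from \cite{Kol23} about flat projective
families over a Noetherian scheme.
\begin{enumerate}
\item[(a)] Having demi-normal fibers is an open condition (Cor.~10.42). So is
having slc fibers, once the relative log canonical class is $\bQ$-Cartier
(Cor.~4.45).
\item[(b)] K-flat relative Mumford divisors are parametrized by a separated
scheme, locally of finite type over the given one (Thm.~7.3).
\item[(c)] For a single $(m,n)$, condition (2) is represented by a locally
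closed decomposition (Thm.~3.29). The condition that $\cF_{m,n}$ be a given
line bundle, up to a pullback from $T$, is represented by a locally closed
partial decomposition (Prop.~9.42).
\end{enumerate}

\begin{prop}\label{p:stack}
The stack $\cM$ is algebraic and locally of finite type, with affine diagonal.
\end{prop}

\begin{proof}
For $\ell>0$ with $\ell r_1\in\bZ$, let $\cM_\ell\subset\cM$ be the locus where
$L:=\cF_{-\ell,0}$ restricts on each fiber to a very ample line bundle without
higher cohomology. It is open, and over it $f_*L$ is locally free of rank
$\chi(\ell)$ and commutes with base change. By (1), (2), and Serre vanishing,
any object over an affine scheme lies in $\cM_\ell$ for all sufficiently
divisible $\ell$. So it suffices to prove the proposition for $\cM_\ell$.

Set $\bP:=\bP^{\chi(\ell)-1}$. Let $P$ be the functor of objects of $\cM_\ell$
together with a trivialization of the projective bundle $\bP(f_*L)$. We build
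$P$ from the Hilbert scheme of $\bP$. First pass to the open set of
geometrically connected demi-normal subschemes that are embedded by the
complete linear system of $\cO(1)$ and on which $\cO(1)$ has no higher
cohomology. Next add the two divisors, using (b). By (c), we may then impose
that $\cF_{-\ell,0}\cong\cO(1)$ and $\cF_{N,Nr_2}\cong\cO$ up to pullbacks from
$T$. The vectors $(-\ell,0)$ and $(N,Nr_2)$ span a subgroup of finite index in
$\Lambda$. Hence there are now only finitely many $\cF_{m,n}$ up to twists by
line bundles, and (c) imposes (2). Finally, (1) is now open by (a), and (4)
selects a union of connected components.

Thus $P$ is a separated scheme, locally of finite type. In particular, the
conditions defining $\cM_\ell$ are \'etale local, so embedded families descend
along $\PGL_{\chi(\ell)}$-torsors. It follows that
$\cM_\ell\cong[P/\PGL_{\chi(\ell)}]$. (Both sides are determined by their
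values on Noetherian schemes.) The diagonal of this quotient is affine because
$P$ is separated and the group is affine.
\end{proof}

\begin{lem}\label{l:recognize}
Let $f:(X,\Delta+D)\to S$ be a projective locally stable morphism to a base.
Assume that $D$ is $\bQ$-Cartier and $f$-ample and that $K_X+\Delta+D$ is
numerically $f$-trivial. If the generic fiber is in $\cM$, then so is the
family.
\end{lem}

\begin{proof}
The fibers are geometrically connected, as $S$ is normal. Take for
$\Delta^{\rm div}$ and $D^{\rm div}$ the closures of the given divisors on the
generic fiber. Over a reduced scheme, relative Mumford divisors are K-flat
\cite[7.4]{Kol23}. In a locally stable family over a reduced scheme, the sheaf
of a $\bQ$-Cartier relative Mumford $\bZ$-divisor is flat and commutes with
base change \cite[2.79 and 4.33]{Kol23}. This gives (2), and (4) follows by
flatness. It remains to check (3), which then implies (1).

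A trivialization on the generic fiber gives $N(K_{X/S}+\Delta+D)\sim E$ for a
vertical $\bQ$-Cartier $\bZ$-divisor $E$. We claim that $E$ is the pullback of
a divisor on $S$, which is necessarily Cartier. As $f$ is flat, we may check
this after localizing at a codimension one point $x\in S$. The fiber $X_x$ is
reduced. After subtracting an integer multiple of it, we may assume that
$E\geq0$ and that $\Supp E$ omits a component of $X_x$. If $E\neq0$, then by
connectedness some omitted component $Y$ meets $\Supp E$. So $E|_Y$ is
effective and nonzero, which contradicts numerical triviality.
\end{proof}

\section{Construction of models}\label{s:models}

In this section, we prove the two propositions from which all our extensions
are obtained. The first produces normal models, and the second glues them.

\subsection{Normal models}

\begin{prop}\label{p:model}
Let $S$ be an affine base and $W\to S$ a projective surjective morphism with
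$W$ regular and integral. Let $B$, $G$, and $H_W$ be effective $\bQ$-divisors
on $W$ with $K_W+B-G\sim_\bQ0$. Assume the following.
\begin{enumerate}
\item The divisor $B+H_W$ has snc support, $B$ has coefficients at most $1$,
no component of $\lfloor B\rfloor$ lies in $\Supp H_W$, and all strata of
$\lfloor B\rfloor$ dominate $S$.
\item There is a birational morphism $\mu:W_\eta\to V$ to a normal projective
variety such that $G_\eta$ is $\mu$-exceptional and $H_W|_{W_\eta}$ is the
pullback of an ample $\bQ$-divisor on $V$.
\item Every rational function on $W$ with poles only along $G$ is regular.
\end{enumerate}
Then, for $0<\delta\ll1$, the pair $(W,B+\delta H_W)$ has a log canonical model
$\phi:W\dashrightarrow X$ over $S$. It restricts to $\mu$ on the generic fiber
and contracts every component of $G$. Moreover, $K_X+\phi_*B\sim_\bQ0$, the
pair $(X,\phi_*B)$ is crepant birational to $(W,B-G)$, and $\phi_*H_W$ is
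$\bQ$-Cartier and ample over $S$.
\end{prop}

\begin{proof}
For $0\leq\delta\ll1$, the pair $(W,B+\delta H_W)$ is dlt, its boundary has
integral part $\lfloor B\rfloor$, and
\[
K_W+B+\delta H_W\sim_\bQ G+\delta H_W.
\]
Spread out $\mu$ over a nonempty open subset of $S$. By (2) and Theorem
\ref{t:mmp}.1, the pair has a minimal model over $V$ that contracts $G$. On
this model the log canonical class is $\delta$ times the pullback of an ample
class on $V$, so it is a good minimal model over the open subset. By Theorem
\ref{t:mmp}.2, the pair has a good minimal model over $S$.

Let $Y$ be such a model for $\delta=0$, and write $G_Y$ and $H_Y$ for the
pushforwards of $G$ and $H_W$. For $m$ sufficiently divisible, $\cO_Y(mG_Y)$ is
globally generated and
\[
H^0(Y,mG_Y)=H^0(W,mG)=H^0(W,\cO_W)=H^0(Y,\cO_Y)
\]
by (3). Every section of $\cO_Y(mG_Y)$ therefore vanishes along $G_Y$, and so
$G_Y=0$.

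Since $Y$ is $\bQ$-factorial, $\ord_E(H_Y)$ is defined for every divisor $E$ on
$W$. Take $\delta>0$ so small that $\delta\ord_E(H_Y)<\coeff_E(G)$ for all
components $E$ of $G$. If $0\neq g\in H^0(W,m(G+\delta H_W))$, then pushing
forward gives $\mathrm{div}_Y(g)+m\delta H_Y\geq0$. Hence
\[
\ord_E(g)\geq-m\delta\ord_E(H_Y)>-m\coeff_E(G).
\]
Thus each component of $G$ lies in the stable base locus of $G+\delta H_W$.

By (2), the divisor $G+\delta H_W$ is big over $S$ and its ample model on the
generic fiber is $V$. So the log canonical model $\phi$ exists, restricts to
$\mu$, and contracts $G$. Now write $K_W+B-G=\frac1k\mathrm{div}_W(g)$ for a
rational function $g$. Pushing forward gives
$K_X+\phi_*B=\frac1k\mathrm{div}_X(g)$. This proves both the triviality and the
crepancy. Finally, $\delta\phi_*H_W\sim_\bQ K_X+\phi_*(B+\delta H_W)$ is ample.
\end{proof}

\subsection{Non-normal models}

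\begin{prop}\label{p:glue}
Let $U$ be a nonempty open subset of a base $S$ and let $(X_U,\Delta_U+D_U)$ be
in $\cM(U)$. Assume that
\begin{enumerate}
\item its normalization extends to a family of boundary polarized CY pairs
$(\oX,C+\oDe+\oD)\to S$ with $\oX$ normal, and
\item its involution extends to an involution $\tau$ of $C^n$ over $S$.
\end{enumerate}
Then $(X_U,\Delta_U+D_U)$ extends to an object of $\cM(S)$.
\end{prop}

\begin{proof}
By \eqref{e:stable} and adjunction, $(C^n,\Diff_{C^n}(\oDe+\oD))$ stays lc
after adding the pullback of any regular divisor on an open subset of $S$. So
the effective divisors $\Diff_{C^n}(\oDe)\leq\Diff_{C^n}(\oDe+\oD)$ have no
vertical components. They are $\tau$-invariant over $U$, hence everywhere.

The relation generated by $\tau$ is finite over $U$, where it comes from $X_U$,
and all lc centers dominate $S$ by \eqref{e:codim}. Theorem \ref{t:gluing}
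gives a demi-normal extension $f:X\to S$ of $X_U$ with normalization $\oX$. It
also shows that $K_X+\Delta$ and $K_X+\Delta+D$ are $\bQ$-Cartier. Hence $D$ is
$\bQ$-Cartier. The ampleness of $D$, the numerical triviality of
$K_X+\Delta+D$, and condition \eqref{e:stable} can now be checked on $\oX$,
where they hold. We conclude by Lemma \ref{l:recognize}.
\end{proof}

\section{Purity, S-completeness, and $\Theta$-reductivity}\label{s:purity}

In this section, we prove Theorem \ref{t:purity}, first for normal total spaces
and then in general. We then specialize to the two surfaces appearing in
Theorem \ref{t:main}.

\subsection{Purity}

\begin{prop}\label{p:puritynormal}
Let $U$ be a big open subset of an affine base $S$. Let
\[
(X_U,\Gamma_U=\Delta_U+D_U)\to U\qquad\text{and}\qquad(X',\Gamma')\to S
\]
be families of boundary polarized CY pairs with normal integral total spaces
and the same generic fiber $(V,\Gamma_V)$. Assume that
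$K_{X'}+\Gamma'\sim_\bQ0$. Then the first family extends to a family of
boundary polarized CY pairs over $S$ with normal total space.
\end{prop}

\begin{proof}
For $m$ sufficiently divisible, choose a section of $\cO_V(mD_V)$ whose zero
locus contains no lc center of $(V,\Gamma_V)$. After multiplying by a function
on $S$, it extends to $X_U$. Let $H_U\sim_\bQ D_U$ be $\frac1m$ times its
divisor.

Choose a regular $W$, projective over $S$, with birational morphisms
$p:W\to X'$ and $q:W_U\to X_U$ that agree on the generic fiber. Let $H_W$ be
the closure of $q^*H_U$, and write
\[
K_W+B-G=p^*(K_{X'}+\Gamma')\sim_\bQ0,
\]
where $B$ and $G$ are effective without common components. By resolution of
singularities, we may assume that $B+G+H_W$ has snc support. Applying
\eqref{e:codim} to $X'$ shows that
\begin{enumerate}
\item[(i)] $B$ is horizontal with coefficients at most $1$, and the strata of
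$\lfloor B\rfloor$ dominate $S$;
\item[(ii)] every prime divisor on $W$ lying over $S\setminus U$ has
coefficient at most $-1$ in $B-G$, so it is a component of $G$.
\end{enumerate}

\medskip
\noindent\emph{Claim}: Over $U$, we have $K_W+B-G=q^*(K_{X_U}+\Gamma_U)$. In
particular, $G|_{W_U}$ is $q$-exceptional.

\noindent\emph{Proof of claim}: Write $K_{W_U}+\Gamma^q=q^*(K_{X_U}+\Gamma_U)$.
The difference $\Phi:=(B-G)|_{W_U}-\Gamma^q$ is vertical and numerically
trivial over $U$. By \eqref{e:codim}, the vertical coefficients of both $B-G$
and $\Gamma^q$ are nonpositive. The boundaries $\Gamma_U$ and $\Gamma'$ are
horizontal, so $q_*\Phi\leq0$ and $p_*\Phi\geq0$. The negativity lemma
\cite[Lem.~3.39]{KM98}, applied to $q$ and to $p$, gives $\Phi=0$.\qed
\medskip

We check the hypotheses of Proposition \ref{p:model}. The components of
$\lfloor B\rfloor$ are lc places of $(V,\Gamma_V)$, so none lies in
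$\Supp H_W$. Together with (i), this gives (1). The claim gives (2). It also
shows that a rational function with poles only along $G$ is regular on $X_U$.
The minimal polynomial of such a function over the function field of $S$ has
coefficients in $\cO(U)=\cO(S)$. The function is therefore regular on $W$,
which is (3).

Let $\phi:W\dashrightarrow X$ be the resulting model. Over $U$,
\[
K_W+B+\delta H_W=q^*(K_{X_U}+\Gamma_U+\delta H_U)+G,
\]
where the divisor in parentheses is relatively ample and $G$ is
$q$-exceptional. Hence $X|_U=X_U$. By (ii), $X_U$ is big in $X$. So if $\Delta$
and $D$ denote the closures of $\Delta_U$ and $D_U$, then
\[
\Delta+D=\phi_*B\qquad\text{and}\qquad D\sim_\bQ\phi_*H_W.
\]
Thus $K_X+\Delta+D\sim_\bQ0$ and $D$ is $\bQ$-Cartier and ample over $S$.
Finally, $(X,\Delta+D)$ is crepant birational to $(X',\Gamma')$ over $S$.
Condition \eqref{e:stable} holds for the latter pair, so it holds for the
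former.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:purity}]
Uniqueness is Lemma \ref{l:hartogs}, and it makes existence a local question on
$S$. Write $X_U\to U$ and $(X',\Gamma')\to S$ for the two families. We may
assume that $S$ is affine and $K_{X'}+\Gamma'\sim_\bQ0$.

The components of the normalizations of $X_U$ and $X'$ correspond to each other
through the generic fiber. Applying Proposition \ref{p:puritynormal} to each,
we extend the normalization of $X_U$ to a family $(\oX,C+\oDe+\oD)\to S$. The
components of $C$ are relative Mumford divisors, hence equidimensional over
$S$, so the preimage of $U$ is big in $C^n$. Over $U$, the involution preserves
the relatively ample line bundle $\cO(m\oD)|_{C^n}$, because this bundle is
pulled back from $X_U$. The involution therefore extends by Lemma
\ref{l:hartogs}, and Proposition \ref{p:glue} applies.
\end{proof}

\subsection{S-completeness and $\Theta$-reductivity}
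Let $R$ be a DVR essentially of finite type over $\Bbbk$ with uniformizer
$\pi$. Let
\[
S:=\Spec R[s,t]/(st-\pi)\qquad\text{or}\qquad S:=\Spec R[t],
\]
where $\bG_m$ acts with weight $1$ on $s$ and weight $-1$ on $t$. Let
$U\subset S$ be the complement of the closed fixed point. S-completeness and
$\Theta$-reductivity with respect to $R$ are, by definition, the two cases of
the next statement.

\begin{cor}\label{c:valuative}
Every morphism $[U/\bG_m]\to\cM$ extends uniquely to $[S/\bG_m]\to\cM$.
\end{cor}

\begin{proof}
The morphism is a $\bG_m$-equivariant family $X_U\to U$. Let $X_R$ be its
restriction to $\{t=1\}\cong\Spec R$. Since
$\{t\neq0\}\cong\bG_m\times\Spec R$, the families $X_U$ and
$X_R\times_RS$ agree over $\{t\neq0\}$. As $S$ is regular, Theorem
\ref{t:purity} extends $X_U$ to $S$.

The equivariant structure is an isomorphism between two pullbacks of the family
to $\bG_m\times U$. By Lemma \ref{l:hartogs}, it extends over $\bG_m\times S$
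and still satisfies the cocycle condition. The same lemma gives uniqueness.
\end{proof}

\section{Properness}\label{s:proper}

In this section, we prove Theorem \ref{t:main}.3. Let $R$ be a DVR essentially
of finite type over $\Bbbk$ with fraction field $K$. A subscript $0$ denotes
the special fiber. To \emph{extend $R$} is to replace it by a DVR dominating it
in a finite extension of $K$.

\begin{thm}\label{t:proper}
After extending $R$, every object of $\cM(K)$ extends to an object of $\cM(R)$.
\end{thm}

We begin with the normal case. The last assertion below will be used to extend
the involution.

\begin{prop}\label{p:propernormal}
Let $(V,\Delta_V+D_V)$ be a geometrically integral lc boundary polarized CY
pair over $K$. Let $H_V\sim_\bQ D_V$ be an effective $\bQ$-divisor containing
no lc center of the pair. After extending $R$, the following holds for
$0<\delta\ll\vep\ll1$.

The pair extends to a family of boundary polarized CY pairs
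$(X,\Delta+D)\to\Spec R$ with $X$ normal. Moreover, if $H$ is the closure of
$H_V$ and
\[
\Theta:=\Delta+(1-\vep)D+(\vep+\delta)H,
\]
then $K_X+\Theta$ is ample and $(X,\Theta+X_0)$ is lc.
\end{prop}

\begin{proof}
We apply semistable reduction \cite{KKMSD73}, \cite[Thm.~7.17]{KM98}, viewing
$R$ as a local ring of a curve over a field. After extending $R$, we obtain a
regular $W$, projective over $R$, and a log resolution $\mu:W_K\to V$ of
$(V,\Delta_V+D_V+H_V)$ with the following property. The fiber $W_0=\sum E_i$ is
reduced, and together with the closures of the exceptional divisors and the
strict transforms it forms an snc divisor. Let $H_W$ be the closure of
$\mu^*H_V$.

Extending $\bQ$-linear equivalences from the generic fiber, we find
$\bQ$-divisors $\Gamma$ and $P$ on $W$ with
\[
K_W+\Gamma\sim_\bQ0\qquad\text{and}\qquad P\sim_\bQ0,
\]
such that $\Gamma|_{W_K}$ is the crepant pullback of $\Delta_V+D_V$ and
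$P|_{W_K}=\mu^*(H_V-D_V)$. Set $a_i:=\coeff_{E_i}(\Gamma)$ and
$b_i:=\coeff_{E_i}(P)$. By adding rational multiples of $W_0\sim0$ to $\Gamma$
and $P$, we arrange that
\[
\max_ia_i=0\qquad\text{and}\qquad\max\{b_i\mid a_i=0\}=0.
\]
For $0<\vep\ll1$, it follows that
\begin{equation}\label{e:lex}
a_i+\vep b_i\leq0,\quad\text{with equality if and only if }a_i=b_i=0,
\end{equation}
and equality holds for at least one $i$. We also take $\vep<1$ so small that
$(V,\Delta_V+D_V+2\vep H_V)$ is lc. Write
\[
\Gamma+\vep P=B-G,
\]
with $B$ and $G$ effective without common components. On the generic fiber,
this is the crepant pullback of the effective divisor
$\Delta_V+(1-\vep)D_V+\vep H_V$.

We check the hypotheses of Proposition \ref{p:model}. By \eqref{e:lex}, $B$ is
horizontal. Its strata dominate $\Spec R$, since $B+W_0$ has snc support. By
the choice of $\vep$, the coefficients of $B-G+\vep H_W$ are at most $1$. This
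proves (1), and (2) is clear. A rational function with poles only along $G$ is
regular on $V$, so it lies in $K$. It has no pole along an $E_i$ with
$a_i=b_i=0$, so it lies in $R$. This is (3).

Let $\phi:W\dashrightarrow X$ be the resulting model. It contracts $G$, so by
\eqref{e:lex} only components $E_i$ with $a_i=b_i=0$ survive on $X$. Hence
\[
\phi_*\Gamma=\Delta+D\qquad\text{and}\qquad\phi_*P=H-D.
\]
Therefore $K_X+\Delta+D\sim_\bQ0$, and $D\sim_\bQ H=\phi_*H_W$ is $\bQ$-Cartier
and ample. As in Proposition \ref{p:model}, the pair $(X,\Delta+D+X_0)$ is
crepant birational to $(W,\Gamma+W_0)$. It is lc because $\Gamma+W_0$ has snc
support and coefficients at most $1$. By \eqref{e:stable}, we have a family of
boundary polarized CY pairs.

Finally, $\Theta=\phi_*(B+\delta H_W)$. Since $W_0$ is pulled back from the
base, $(X,\Theta+X_0)$ is the log canonical model of the lc pair
$(W,B+\delta H_W+W_0)$. The last assertion follows.
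\end{proof}

\begin{proof}[Proof of Theorem \ref{t:proper}]
Let $(X_K,\Delta_K+D_K)$ be the given pair. After extending $R$, we may assume
that the components of $\oX_K$ are geometrically integral. Choose a general
effective $H_K\sim_\bQ D_K$ on $X_K$, so that its pullback to $\oX_K$ contains
no lc center. The conclusion of Proposition \ref{p:propernormal} is preserved
by extending $R$. We may thus apply it to all components of $\oX_K$, with a
common $R$, $\vep$, and $\delta$.

We obtain a family $(\oX,C+\oDe+\oD)\to\Spec R$ and a divisor $\oTh$ on $\oX$
extending the pullback of
\[
\Theta_K:=\Delta_K+(1-\vep)D_K+(\vep+\delta)H_K,
\]
such that $(\oX,C+\oTh+\oX_0)$ is lc and $K_{\oX}+C+\oTh$ is ample. By
adjunction, $(C^n,\Diff_{C^n}(\oTh))\to\Spec R$ is locally stable with ample
log canonical class. Isomorphisms between the generic fibers of such families
extend over $R$ \cite[Prop.~2.50]{Kol23}. Since $K_{X_K}+\Theta_K$ is
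$\bQ$-Cartier, the involution of $C^n_K$ preserves the different, and so it
extends to $C^n$. Now apply Proposition \ref{p:glue} with $U=\Spec K$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first assertion is Proposition \ref{p:stack}. Parts (1) and (2) are the two
cases of Corollary \ref{c:valuative}, and part (3) is Theorem \ref{t:proper}.
\end{proof}

\end{document}
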